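# The many-body variational theorem and universality of low-dimensional Bose gases with a general dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational theorem for the scattering length is proved at the many-body level for ground states of spinless bosons in one and two dimensions. The kinetic energy may be nonlocal, and the potential is bounded, repulsive and of finite range. It is shown that any two such gases with equal scattering lengths have the same pressure up to $O(\mu^{2+\theta/2})$, where $\mu$ is the chemical potential and $\theta>0$ is explicit. The extended Tan relations for the occupation numbers and the pair distribution function are obtained with power-law error bounds. All bounds are uniform in the volume. As a result, the Lieb–Liniger equation of state at every repulsive coupling and the second-order energy expansions of dilute gases are extended to a general dispersion.

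## I. Introduction

A cold gas is expected to remember its microscopic Hamiltonian through one number, the scattering length $a$. Tan's relations [1] make this universality quantitative. A single coefficient, the contact $\mathcal C$, controls the derivative of the energy with respect to $a$, the momentum tail and the short-range correlations. The low-dimensional relations were found in Refs. [2–4].

Cherny [5], building on Refs. [6], calculated the variation of $a$ in one and two dimensions (1D and 2D) with respect to the dispersion $T(p)$ and the pair potential $V(r)$. He deduced the extended Tan relations $p^4n_p=\mathcal C\,U^2(p)/U^2(0)$ and $g(r)\propto\varphi^2(r)$, where $U$ and $\varphi$ are the zero-energy scattering amplitude and wave function. Formulas of this type for fermions appear in Ref. [4]. The many-body step in Ref. [5] is a hypothesis: the energy is assumed to depend on $T$ and $V$ only through $a$, and no error is estimated. Low-energy scattering and dualities for general dispersions were studied in Refs. [7,8].

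In low dimensions $a$ does not enter the leading term of the dilute-gas energy, so the hypothesis concerns subleading terms. These have been established for $T=p^2$ by Agerskov, Reuvers and Solovej in 1D [9] and by Fournais, Girardot, Junge, Morin and Olivieri in 2D [10]. In three dimensions, the leading energy is known for lattice dispersions with positive hopping [11], and a recent preprint treats the momentum distribution of hard spheres [12]. We know of no proof of the hypothesis for a nonlocal kinetic energy in 1D or 2D. In that case the ground state need not be positive, and the 1D problem cannot be reduced to one ordering of the particles.

Here we prove the hypothesis, for finite as well as infinitesimal changes of $T$ and $V$. The results are:

* the extended Tan relations and the many-body variational theorem with error bounds, Eqs. (22), (29) and (31);
* the equality of the pressures at equal scattering lengths, Eq. (32);
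* the Lieb–Liniger pressure [13], the energy expansions of Refs. [9,10] and the contact for a general dispersion, Eqs. (33)–(36).

We work directly with the $N$-body Schrödinger equation. The reduction to few-body inequalities follows an idea of Ref. [14]. We also use Agmon's weighted estimates [15], local exclusion as in Ref. [16], and a separation of low and high momenta as in Ref. [17].

Section II treats the two-body problem, and Sec. III the wave function of a close pair in the gas. The Tan relations are proved in Sec. IV and universality in Sec. V. The Appendix contains the bounds on small clusters.

## II. The variational theorem and the generalized Lippmann–Schwinger equation

We put $\hbar=2m=1$ and $D=1$ or $2$. The dispersion is $T(p)=p^2t(p)$, where $t$ is smooth and radial and, for all multi-indices $\beta$,

$$t(0)=1,\qquad t\ge 1/K,\qquad |\partial^\beta(t-t_\infty)|\le K_\beta(1+|p|)^{-1-|\beta|},\tag{1}$$

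with a constant $t_\infty\le K$. This allows, for example, roton minima. The potential is even, vanishes for $|r|>1$, and obeys

$$0\le V\le\lambda\le K,\qquad \int V\ge\lambda/K .\tag{2}$$

Constants $c,C$ depend only on $K$, $K_\beta$ and any exponents that have been fixed.

We call a function of $p$ *regular* if it is the Fourier transform of a finite measure with finite absolute moments of all orders. It then acts as an average of translations. A constant plus a symbol of negative order is regular. Hence $t$, $1/T-1/p^2$ and the Hessian $T''(p)=\int e^{ip\cdot y}\varsigma(dy)$ are regular, and

$$T(p+p')-T(p)-T(p')=\int_0^1\!ds\int_0^1\!ds'\int p\cdot\varsigma(dy)\,p'\;e^{i(sp+s'p')\cdot y}.\tag{3}$$

The Green function of $2T$ is $G=G_0+G_1$. Here $G_0=-|r|/4$ in 1D, $G_0=-\ln|r|/(4\pi)$ in 2D, and $\hat G_1=1/(2T)-1/(2p^2)$. We write the Lippmann–Schwinger equation for even $\varphi$ and an unknown constant $\alpha$ as

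$$\varphi=\alpha-G*q,\qquad q=V\varphi,\qquad \int q=1 .\tag{4}$$

At large distances $\varphi\simeq(|r|-a)/4$ in 1D and $\varphi\simeq\ln(|r|/a)/(4\pi)$ in 2D, with

$$a=-4\alpha\quad(D=1),\qquad \ln a=-4\pi\alpha\quad(D=2).\tag{5}$$

In the notation of Ref. [5], $\alpha=1/U(0)$ and $\hat q(p)=U(p)/U(0)$.

For even $S\in L^2$ we define

$$(\mathcal GS)(r)=\int\!\frac{d^Dp}{(2\pi)^D}\frac{\cos p\cdot r-1}{2T(p)}\hat S(p),\qquad |\mathcal GS(r)|\le C|r|^{2-D/2}\|S\|_2 .\tag{6}$$

The bound is the Schwarz inequality. For compactly supported $S$, $\mathcal GS=G*S-(G*S)(0)$.

**Lemma 1.** *If $g$ is even, $\int Vg=0$ and $g-g(0)=\mathcal G(S-Vg)$, then $|g(r)|\le C(1+|r|)^{2-D/2}\|S\|_2$.*

*Proof.* Multiplying by $V\bar g$ and integrating gives

$$\int V|g|^2+\int\!\frac{d^Dp}{(2\pi)^D}\frac{|\widehat{Vg}|^2}{2T}=\int V\bar g\,\mathcal GS\le C\|S\|_2\Big(\int V|g|^2\Big)^{1/2}.$$

Thus $\|Vg\|_2\le C\|S\|_2$, and Eq. (6) bounds $g-g(0)$. The condition $\int Vg=0$ then bounds $g(0)$. ∎

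On the unit ball, Eq. (4) is a linear system for $(\varphi,\alpha)$ of the form identity plus compact. Lemma 1 with $S=0$ shows that it is injective. It therefore has a unique solution, which depends smoothly on parameters entering $T$ and $V$ linearly. Taking $g=\varphi-1/\!\int V$ and $S=-V/\!\int V$, we find

$$\varphi=\frac1{\int V}+O(1)\ \ (|r|\le1),\qquad |q|\le C,\qquad \alpha=\frac1{\int V}+O(1).\tag{7}$$

For any even $f\in H^2(\mathbb R^D)$, the choice $g=f-\varphi\int Vf$ and $S=(2T+V)f$ gives

$$\Big|f(r)-\varphi(r)\int Vf\Big|\le C(1+|r|)^{2-D/2}\|(2T+V)f\|_2 .\tag{8}$$

We now vary Eq. (4), multiply by $q$ and integrate. Since $\int\delta q=0$, the terms with $\delta\varphi$ cancel, and we recover the two-body theorem of Ref. [5]:

$$\delta\alpha=-\int\!\frac{d^Dp}{(2\pi)^D}\frac{\delta T}{2T^2}\,\hat q^2-\int\delta V\,\varphi^2 .\tag{9}$$

We also need an analogue of Thomson's principle,

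$$\alpha=\min_{\tilde q}\Big[\int\tilde q\,(G*\tilde q)+\int\frac{\tilde q^2}{V}\Big],\tag{10}$$

where $\tilde q$ is real and even, vanishes where $V$ does, and has unit integral. Indeed, the bracket equals $\alpha$ at $\tilde q=q$. In its expansion about $q$, the linear term vanishes by Eq. (4), and the quadratic term is nonnegative.

Up to an absolute constant, the first term of Eq. (10) is the momentum integral of $|\hat{\tilde q}|^2/(2T)-1_{|p|<1}/(2p^2)$. Since $x^2/y$ is convex for $y>0$, the bracket is jointly convex in $(\tilde q,T,V)$. Therefore **$\alpha$ is convex in $(T,V)$**.

## III. The many-body wave function of a close pair

Consider bosons in a periodic box of side $L$:

$$H_N=\sum_iT_i+\sum_{i<j}V_{ij},\qquad P_L(\mu)=L^{-D}\max_N(\mu N-E_N).\tag{11}$$

Here $T_i=T(p_i)$, $V_{ij}$ is the periodized potential, and $E_N$ is the lowest eigenvalue. A *ground state* $\Psi$ is any normalized lowest eigenvector at a maximizing $N$.

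We put $\xi=\mu^{-1/2}$ and assume that $\xi$ is large and $L\ge\xi$. The notation $X\lesssim Y$ means that, for every $\epsilon>0$, $X\le C_\epsilon\xi^\epsilon Y$ whenever $\xi\ge\xi_0(\epsilon)$. Neither constant depends on $L$ or $\Psi$.

Three cases are treated together. The exponent $\theta_*$ enters the results, while $\ell$, $p_0$ and $\eta$ are used in the proofs.

| Case | $\theta_*$ | $\ell$ | $p_0$ | $\eta$ |
|---|---|---|---|---|
| (a) $D=1$, $\lambda\ge1/(K\xi)$ | $1/8$ | $\xi^{3/4}$ | $\xi^{-1/6}$ | $\xi^{-1/4}$ |
| (b) $D=1$, $\lambda\ge1/K$ | $5/21$ | $\xi^{5/7}$ | $\xi^{-5/21}$ | $\xi^{-5/14}$ |
| (c) $D=2$, $\lambda\ge1/K$ | $1/2$ | $\xi^{1/2}$ | $\xi^{-1/4}$ | $\xi^{-1/2}$ |

Case (a) allows $|a|$ to be of order $\xi$, and so covers every fixed Lieb–Liniger coupling. In all cases $\eta=p_0^{1+D/2}\le p_0^D\le\xi^{-\theta_*}$ and $1/p_0\le\ell$.

Let $\Phi_k=[N!/(N-k)!]^{1/2}\Psi$, regarded as a periodic function of $x_1,\dots,x_k\in\mathbb R^D$, and let $\Phi_k=0$ if $k>N$. Then

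$$\Big(\sum_{i\le k}T_i+\sum_{i\le k,\ j>i}V_{ij}+\mathcal K_k\Big)\Phi_k=k\mu\,\Phi_k,\qquad \mathcal K_k=H_{N-k}-E_N+k\mu\ge0 .\tag{12}$$

The operator $\mathcal K_k$ acts on the remaining particles. Its positivity follows from the choice of $N$.

In Secs. III and IV, squared norms and scalar products are taken per unit volume. The variables $x_1$ and $x_{k+1},\dots,x_N$ run over the box, and $x_2,\dots,x_k$ over all space. A subscript $l$ on a norm restricts the integral to $|x_i-x_1|\le l$ for $i\le k$. The gradient of $\Phi_k$ refers to its first $k$ arguments.

Put $b=2K/\lambda$, so that $2\le b\le C\xi$, and write $l_*=l+b$. Define

$$B_k(l)=\xi^{-2-D}(l/\xi)^{2\nu_k}(1+l/\xi)^{20},\tag{13}$$

with $(\nu_2,\nu_3)=(1/2,3)$ in 1D and $(0,1)$ in 2D. The following lemma is proved in the Appendix.

**Lemma 2.** *The maximum in Eq. (11) is attained, and $n=N/L^D\lesssim\xi^{-D}$. In 1D, $n\le C/\xi$. For all $l\ge1$,*

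$$\|\nabla\Phi_2\|_l^2+\|V_{12}^{1/2}\Phi_2\|_l^2\lesssim B_2(l_*),\qquad \|\Phi_2\|_l^2\lesssim l\,l_*B_2(l_*),\tag{14}$$

$$\|\nabla\Phi_k\|_l^2+\|V_{13}^{1/2}\Phi_k\|_l^2\lesssim B_3(l_*),\qquad k=3,4.\tag{15}$$

*In 1D, for $k=3,4$, one also has $\|\Phi_k\|_l^2\lesssim B_3(l_*)$ when $(x_2-x_1,x_3-x_1)$ is further restricted to any unit square.*

Introduce $X=(x_1+x_2)/2$ and $r=x_1-x_2$, with conjugate momenta $Q$ and $p$. Take a smooth positive radial cutoff $\chi(r)$, a fixed function of $r/\ell$, equal to $1$ for $|r|\le\ell$ and to $(\ell/|r|)^{100}$ for $|r|\ge2\ell$. Put

$$f=\chi\Phi_2,\qquad h=T_1+T_2+V(r).$$

Equation (12) becomes

$$(h+\mathcal K_2)f=2\mu f+[T_1+T_2,\chi]\Phi_2-\chi W'\Phi_2,$$

where $W'=V_{12}-V(r)+\sum_{j>2}(V_{1j}+V_{2j})$.

By Eq. (3), $[T_i,\chi]\Phi_2$ is $(T_i\chi)\Phi_2$ plus an average of products of translates of $\nabla\chi$ and $\nabla\Phi_2$. We have $|T_i\chi|\le C\ell^{-2}\chi$, $|\nabla\chi|\le C\chi/\ell$ and $\chi(r+y)\le C(1+|y|)^{100}\chi(r)$. The operators $h$ and $\mathcal K_2$ commute and are nonnegative. Therefore $\|hf\|\le C\mathcal S$, where

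$$\mathcal S=\ell^{-2}\|\chi\Phi_2\|+\ell^{-1}\|\chi\nabla\Phi_2\|+\|\chi W'\Phi_2\|.\tag{16}$$

To estimate $\mathcal S$, apply Lemma 2 on the shells $|r|\sim2^i\ell$. Its bounds grow more slowly than $2^{30i}$, so the sums are dominated by $i=0$. The periodic images $V_{12}-V(r)$ occur only for $2^i\ge c\xi^{1/4}$ and are negligible.

By symmetry, it remains to consider $\sum_{j>2}V_{1j}$ in $W'$. Its square produces $V_{13}^2|\Phi_3|^2$ and $V_{13}V_{14}|\Phi_4|^2$. By Eq. (15), these contribute $\lesssim\lambda B_3(\ell_*)$. In 1D, covering the region by $O(\ell)$ unit squares gives the alternative bound $\lambda^2\ell B_3(\ell_*)$. Hence

$$\mathcal S^2\lesssim\ell^{-3}\ell_*B_2(\ell_*)+\lambda\min(1,\lambda\ell)\,B_3(\ell_*).\tag{17}$$

In cases (b) and (c), this gives $\xi^4\mathcal S^2\lesssim\xi^{-5/7}$ and $\xi^{-1}$, respectively. In case (a), it gives $\xi^{-1/2}$ if $b\le\ell$. If $b>\ell$, it gives $\xi^{-1/4}$, and then $\lambda\le C\xi^{-3/4}$. Using also $\lambda b=2K$ and $b\le C\xi$, we obtain in all cases

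$$\mathcal S\lesssim\xi^{-2-\theta_*},\qquad \lambda\mathcal S^2+\lambda^2B_3(\ell_*)\lesssim\xi^{-4}\eta^2 .\tag{18}$$

The momentum $Q$ commutes with $h$, and $h\ge c(Q^2+p^2)+V$. Thus $\|Q^2f\|\le C\|hf\|$ and $\langle Qf,hQf\rangle\le C\|hf\|^2$. Moreover, $|T_1+T_2-2T(p)|\le CQ^2$, because $T$ is even and $T''$ is bounded. We arrive at

$$\|(2T(p)+V)f\|+\|V^{1/2}Qf\|+\|\chi\,p_1\otimes Q\,\Phi_2\|\le C\mathcal S .\tag{19}$$

In the last term, moving $\chi$ through $p_1$ costs $C\ell^{-1}\|\chi\nabla\Phi_2\|$, which is included in $\mathcal S$.

## IV. The Tan adiabatic sweep theorem and the pair distribution function

We define the pair amplitude and the contact by

$$A(X)=\int d^Dr\,V(r)\Phi_2(X,r),\qquad \mathcal C=\tfrac14\|A\|^2 .\tag{20}$$

The norm integrates over $X$ and the remaining particles. The Schwarz inequality and Eq. (14) give $\mathcal C\lesssim\lambda B_2(1+b)\lesssim\xi^{-4}$.

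### A. The short-range spatial correlations

Bose symmetry makes $f$ even in $r$. We apply Eq. (8) with the other variables fixed, integrate over them, and use Eq. (19). For each $|r|\le\ell$,

$$\|\Phi_2(\cdot,r)-\varphi(r)A\|\le C(1+|r|)^{2-D/2}\mathcal S .\tag{21}$$

The pair distribution function is given by $n^2g(r)=\|\Phi_2(\cdot,r)\|^2$. Therefore

$$\boxed{\ \Big|n\sqrt{g(r)}-2\sqrt{\mathcal C}\,|\varphi(r)|\Big|\lesssim\xi^{-2-\theta_*}(1+|r|)^{2-D/2},\qquad |r|\le\sqrt\xi .\ }\tag{22}$$

### B. The asymptotics of the occupation numbers

Put

$$W=\sum_{j\ge2}V_{1j},\qquad J=W\Phi_1,\qquad u=T_1\Phi_1+\tfrac12J .\tag{23}$$

The main point is that $u$ is small: in a close collision, the kinetic energy of one particle cancels half of the potential energy. We first calculate the autocorrelation of $J$, and then estimate $u$.

*The autocorrelation of $J$.* Let $\tau_y$ translate $x_1$ by $y$, with $|y|\le\ell$. In $\langle J,\tau_yJ\rangle$, the terms with equal indices $j$ give the autocorrelation of $V(r)\Phi_2$ in $r$ at fixed $x_2$. We write

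$$V(r)\Phi_2=q(r)A(x_2)+\mathcal R .$$

Replacing $X$ by $x_2$ costs at most $\|VQf\|$. Equations (19) and (21) then give $\|\mathcal R\|\le C\lambda^{1/2}\mathcal S\lesssim\xi^{-2}\eta$.

The terms with different indices involve $\Phi_3$, with one particle within unit distance of $x_1$ and another within unit distance of $x_1\pm y$. By the Schwarz inequality and Lemma 2 they are $\lesssim\lambda^2B_3(\ell_*)$. Here we use the unit-square bound in 1D, and Eq. (15) with $\lambda\ge1/K$ in 2D. Thus

$$\big|\langle J,\tau_yJ\rangle-4\mathcal C\,(q*q)(y)\big|\lesssim\xi^{-4}\eta,\qquad |y|\le\ell .\tag{24}$$

Choose a bounded function $\phi$ supported in the unit ball, with $\hat\phi\ge0$ everywhere and $\hat\phi\ge1$ on the unit ball. Integrating Eq. (24) against $z^D\phi(zy)$ gives

$$\|1_{|p_1|\le z}J\|^2\lesssim\xi^{-4}z^D,\qquad p_0\le z\le1 .$$

Also $\|J\|^2\lesssim\xi^{-4}$, by Eq. (24) at $y=0$. A sum over dyadic $z$ yields

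$$\|(p_0+|p_1|)^{-1}J\|^2\lesssim\xi^{-4}p_0^{D-2}.\tag{25}$$

*The gradient of $u$.* Commuting $H_N$ with $T_1+W/2$, we find, in the sense of distributions,

$$(H_N-E_N)u=F,\qquad F=\tfrac12\sum_{j\ge2}[T_j-T_1,V_{1j}]\,\Phi_1 .\tag{26}$$

Let $Q_j=p_1+p_j$. The operator $T(Q_j)$ commutes with $V_{1j}$, so $T_j-T_1$ can be replaced by

$$Y_j=T(Q_j-p_1)-T(Q_j)-T(-p_1).$$

By Eq. (3), $Y_j$ is an average of products of one component of $p_1$, one component of $Q_j$, and a translation $\sigma_j$. This translation moves each of $x_1$, $x_j$ and $x_1-x_j$ by at most $|y|$. The averaging measure has finite moments, so polynomial factors in $|y|$ are harmless. We suppress the vector indices.

For the terms $V_{1j}Y_j$, the Schwarz inequality and Eq. (19) give

$$\Big|\sum_j\langle u,V_{1j}\sigma_jp_1Q_j\Phi_1\rangle\Big|\le\langle u,Wu\rangle^{1/2}\lambda^{1/2}\|p_1Q\Phi_2\|_{1+|y|}\le C(1+|y|)^{100}\langle u,Wu\rangle^{1/2}\lambda^{1/2}\mathcal S .$$

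The terms $Y_jV_{1j}$ give $\langle p_1u,\sum_jF_j\rangle$ with $F_j=\sigma_jV_{1j}Q_j\Phi_1$. Let $1_j$ be the indicator that $x_j$ is within $1+|y|$ of $x_1$. Then $F_j=1_jF_j$, and

$$\Big\|\sum_jF_j\Big\|^2\le\sum_j\|F_j\|^2+\sum_{j\ne j'}\|1_{j'}F_j\|^2\le\|VQf\|^2+C\lambda^2\|\nabla\Phi_3\|_{1+2|y|}^2 .$$

By Eqs. (15), (18) and (19), the right-hand side is $\lesssim(1+|y|)^{30}\xi^{-4}\eta^2$.

These estimates show that $F\in H^{-1}$, so that $u\in H^1$ by elliptic regularity. They also show that

$$|\langle u,F\rangle|\lesssim\xi^{-2}\eta\,\langle u,(T_1+W)u\rangle^{1/2}.$$

Since $u$ is symmetric in particles $2,\dots,N$, we can use $H_N-E_N\ge T_1+W-\mu$ in Eq. (26). We obtain

$$\|p_1u\|^2\lesssim\mu\|u\|^2+\xi^{-4}\eta^2 .\tag{27}$$

*The low momenta of $u$.* Equation (12) with $k=1$ reads $(T_1+\mathcal K_1)\Phi_1=\mu\Phi_1-J$. The two operators on the left commute and are nonnegative. Hence

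$$\|1_{|p_1|\le p_0}u\|^2\le C\big(\|1_{|p_1|\le p_0}J\|^2+\mu^2n\big)\lesssim\xi^{-4}p_0^D .$$

We combine this with Eq. (27). The term $\mu\|u\|^2$ is absorbed because $\mu/p_0^2\le\xi^{-3/2}$, and we are left with

$$\|(p_0+|p_1|)u\|^2\lesssim\xi^{-4}p_0^{D+2}.\tag{28}$$

By Eqs. (25) and (28), both $\|u\|^2$ and $|\langle u,\tau_yJ\rangle|$ are $\lesssim\xi^{-4}p_0^D$ for every $y$. Substituting $T_1\Phi_1=u-J/2$ and using Eq. (24), we arrive at

$$\boxed{\ \Big|L^{-D}\sum_pT^2(p)\,n_p\,e^{ip\cdot y}-\mathcal C\,(q*q)(y)\Big|\lesssim\xi^{-4-\theta_*},\qquad |y|\le\sqrt\xi .\ }\tag{29}$$

For larger $|y|$, the sum is bounded by its value at $y=0$, which is $\lesssim\xi^{-4}\le\xi^{-4-\theta_*}|y|$. So for any regular function $\sigma(p)=\int e^{ip\cdot y}\varsigma_\sigma(dy)$,

$$\Big|L^{-D}\sum_p\sigma T^2n_p-\mathcal C\!\int\!\frac{d^Dp}{(2\pi)^D}\,\sigma\hat q^2\Big|\lesssim\xi^{-4-\theta_*}\!\int(1+|y|)\,|\varsigma_\sigma|(dy).\tag{30}$$

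This is the relation $T^2(p)n_p=\mathcal C\,U^2(p)/U^2(0)$, averaged over momenta.

The averaging window may shrink as the gas becomes dilute. For a band-limited window of width $\Delta\ge C\xi^{-1/2}$, Eq. (29) gives an error $\lesssim\xi^{-4-\theta_*}$. The main term is of order $\mathcal C\Delta^D\hat q^2$, and Sec. V shows that $\mathcal C$ is of order $\xi^{-4}$.

### C. The many-body variational theorem

Let $\delta T=p^2\delta t$, where $\delta t$ is radial, vanishes at the origin, and obeys the derivative bounds of Eq. (1) with $|\delta t_\infty|\le K$. Let $\delta V$ be even and supported in the unit ball, with $|\delta V|\le K\lambda$. Then

$$L^{-D}\langle\Psi,\delta H_N\Psi\rangle=L^{-D}\sum_p\delta T\,n_p+\frac{n^2}2\int\delta V\,g ,$$

where the scalar product on the left is the ordinary one.

The function $\delta T/T^2$ is regular, so Eq. (30) applies to the first term. Equation (22) applies to the second, since $\lambda|\varphi|\le C$ on the unit ball. Comparison with Eq. (9) gives

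$$\boxed{\ \big|L^{-D}\langle\Psi,\delta H_N\Psi\rangle+2\mathcal C\,\delta\alpha\big|\lesssim\xi^{-4-\theta_*}.\ }\tag{31}$$

We have proved the following.

**Theorem 1.** *Under assumptions (1) and (2), in each of the cases (a)–(c), every ground state satisfies Eqs. (22) and (29)–(31) with the same contact (20), uniformly in $L\ge\xi$.*

By Eq. (5), the energy density changes by $\mathcal C\,\delta a/2$ in 1D and by $\mathcal C\,\delta\ln a/(2\pi)$ in 2D, up to the stated error. These are the adiabatic sweep relations of Refs. [3–5].

## V. Universality of the equation of state

### A. Finite variations

Let $(T^{(0)},V^{(0)})$ and $(T^{(1)},V^{(1)})$ belong to the same case and have the same $\alpha$. By Eq. (7), their strengths are comparable. Let $\lambda$ denote the larger one.

We join the two systems by a path on which $\alpha$ is constant. Let $T^{(s)}$ and $\bar V^{(s)}$ be the linear interpolations, $0\le s\le1$. Convexity gives $\alpha(T^{(s)},\bar V^{(s)})\le\alpha$. The function $\alpha(T^{(s)},\kappa\bar V^{(s)})$ decreases strictly in $\kappa$ and diverges as $\kappa\to0$. It therefore equals $\alpha$ at a unique $\kappa(s)\le1$, and $\kappa(0)=\kappa(1)=1$. Equation (7) gives $\kappa(s)\ge c$.

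Equations (7) and (9) and the Schwarz inequality give

$$|\partial_s\alpha|\le C/\lambda,\qquad |\partial_\kappa\alpha|=\int\bar V^{(s)}\varphi^2\ge\frac1{\kappa^2\int\bar V^{(s)}}\ge c/\lambda .$$

Hence $\kappa(s)$ is smooth, with $|\kappa'|\le C$. The path $(T^{(s)},\kappa\bar V^{(s)})$ and its derivative satisfy the assumptions of Theorem 1 with enlarged constants.

At fixed $L$, the ground-state particle number and energy are bounded along the path, so $P_L$ is Lipschitz in $s$. By the Hellmann–Feynman theorem, its derivative equals $-L^{-D}\langle\Psi,\partial_sH_N\Psi\rangle$ for almost every $s$. We use Eq. (31) with $\delta\alpha=0$ and integrate.

**Theorem 2.** *Let two pairs $(T,V)$ obey Eqs. (1) and (2), belong to the same case (a), (b) or (c), and have the same scattering length. Then for every $\theta<\theta_*$, all sufficiently small $\mu>0$ and all $L\ge\mu^{-1/2}$,*

$$\boxed{\ \big|P_L^{(0)}(\mu)-P_L^{(1)}(\mu)\big|\le C\mu^{2+\theta/2}.\ }\tag{32}$$

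A change of $\alpha$ by an amount of order one changes the pressure by an amount of order $\mu^2$. Equation (32) thus resolves the effect of the dispersion on the scattering length.

### B. One dimension at arbitrary coupling

Suppose that $a<0$ in case (a). Then $|a|\le C\xi$. For $i=0,1,\dots$, consider the dispersion $p^2$ and a square barrier of radius $2^{-i}$ with scattering length $a$.

In units of the radius, its height $\lambda_i$ is determined by

$$2^ia=1-\frac{\coth z}{z},\qquad z=\sqrt{\lambda_i/2}.$$

Hence $c/(2^i\xi)\le\lambda_i\le3$. In these units $\xi$ becomes $2^i\xi$, so the barriers $i$ and $i+1$ both belong to case (a), with constants independent of $i$.

By Theorem 2, their pressures in the original units differ by at most $C2^{3i}(2^i\xi)^{-4-\theta}$. This is summable over $i$. The original system is compared with the barrier $i=0$ in the same way.

As $i\to\infty$, the barriers tend to $-(4/a)\delta(r)$. At fixed $N$ and $L$, the quadratic forms converge in norm on $H^1$, so the energies converge. The maximizing $N$ stays below $CL/\xi$ by Lemma 2. Thus the pressures converge to the Lieb–Liniger pressure $P_L^{\rm LL}$, and

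$$\big|P_L(\mu)-P_L^{\rm LL}(\mu,a)\big|\le C\mu^{2+\theta/2},\qquad \theta<1/8 .\tag{33}$$

### C. The dilute gas

Now fix $T$ and $V$, and choose the unit of length larger than both $a$ and the range. There is then a square or disk barrier which, with the dispersion $p^2$, has the same $a$. We use it as a reference system.

For the dispersion $p^2$ and a fixed nonzero repulsive radial potential of compact support, the main theorems of Refs. [9,10] give the thermodynamic energy density as $n\to0$:

$$e(n)=\begin{cases}\dfrac{\pi^2}{3}n^3\big[1+2an+O(n^{6/5})\big],&D=1,\\[2mm]4\pi n^2\delta_0\big[1+(2\Gamma+\tfrac12+\ln\pi)\delta_0+O(\delta_0^{1+\zeta})\big],&D=2.\end{cases}\tag{34}$$

Here $\delta_0=\big|\ln\big(na^2/|\ln na^2|\big)\big|^{-1}$, $\Gamma$ is Euler's constant, and $\zeta>0$. For the reference system, the thermodynamic limit is independent of the ensemble and the boundary conditions [18]. The Legendre transform of Eq. (34) is

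$$P(\mu)=\begin{cases}\dfrac{2\mu^{3/2}}{3\pi}-\dfrac{2a\mu^2}{3\pi^2}+o(\mu^2),&D=1,\\[2mm]\dfrac{\mu^2}{16\pi}\Big[\ln\dfrac8{\mu a^2}-2\Gamma-\dfrac12\Big]+o(\mu^2),&D=2.\end{cases}\tag{35}$$

By Theorem 2, Eq. (35) holds for $(T,V)$ as well.

The lowest energy density at mean density $n$ is $e_L(n)=\sup_\mu[\mu n-P_L(\mu)]$. The bracket is concave, is nonpositive for $\mu\le0$, and vanishes at $\mu=0$. For large $L$, Eq. (35) makes it negative at $\mu=Cn^{2/D}$ for both systems. So only $0\le\mu\le Cn^{2/D}$ matters.

Theorem 2 covers this interval except for $\mu<L^{-2}$, where both pressures tend to zero as $L\to\infty$. The limiting energies therefore differ by $O(n^{(4+\theta)/D})$. In 1D we can take $\theta=1/5<5/21$.

**Corollary.** *For every fixed pair $(T,V)$ obeying Eqs. (1) and (2), with $V\ne0$, all limit points of $e_L(n)$ as $L\to\infty$ satisfy Eq. (34), with $a$ defined by Eqs. (4) and (5). In 2D they differ from the energy of the reference gas by $O(n^{2+\theta/2})$ for every $\theta<1/2$, which is beyond all orders in $1/\ln n$.*

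Finally, we find the contact by Griffiths' convexity argument [19]. The pressure of $(T,\kappa V)$ is convex in $\kappa$. By Eq. (31), $2\mathcal C\,\partial_\kappa\alpha$ at $\kappa=1$ lies between its left and right difference quotients, up to $o(\mu^2)$.

We let $L\to\infty$, then $\mu\to0$, and then $\kappa\to1$. Equations (33) and (35) give

$$\frac{\mathcal C}{\mu^2}\to\begin{cases}4/(3\pi^2),&D=1,\ (T,V)\text{ fixed},\\ -2\,\partial_aP^{\rm LL}(1,a_*),&D=1,\ a\sqrt\mu\to a_*<0,\\ 1/4,&D=2,\ (T,V)\text{ fixed}.\end{cases}\tag{36}$$

In the second line, $P^{\rm LL}$ is the Bethe-ansatz pressure, which is smooth for $a<0$ [13]. There we have used $a(\kappa)\sqrt\mu\to a_*/\kappa$, which follows from Eq. (7).

## VI. Conclusion

The universality hypothesis behind Ref. [5] has been proved for ground states in 1D and 2D, in the infinitesimal form (31) and the finite form (32). The extended Tan relations hold in the form (22) and (29), also when the unperturbed dispersion is not quadratic. The equation of state and the contact are given by Eqs. (33)–(36). Neither condensation nor positivity of the wave function was used.

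The momentum relation is proved after averaging over shrinking windows. We do not obtain it pointwise in $p$, or down to $p\sim1/\xi$, and we do not expect the exponents $\theta_*$ to be optimal. Attractive potentials, power-law tails and positive temperatures, which the argument of Ref. [5] allows, are not covered here, and neither are hard cores. They are natural subjects for further work.

## Appendix: The bounds on small clusters

We prove Lemma 2. Norms in this appendix are not divided by the volume.

**1. Isolated particles.** For $l\ge1$, the Poincaré inequality gives

$$\int_{|r|\le l}|g|^2\le Cl^D\Big[\Lambda(l)\int_{|r|\le l}|\nabla g|^2+\lambda^{-1}\!\int V|g|^2\Big],\tag{A1}$$

with $\Lambda(l)=l$ in 1D and $\Lambda(l)=\ln2l$ in 2D. To see this, compare the mean of $g$ on the large ball with its mean on the unit ball, and then with $\int Vg/\!\int V$. In 2D the first comparison goes through $O(\ln2l)$ dyadic balls.

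Put $l_0=c_0\xi$ in 1D and $l_0=c_0\xi/\sqrt{\ln\xi}$ in 2D, with a small constant $c_0$. Call a particle *isolated* if all the others are farther than $l_0$ from it on the torus.

Fix $x_2,\dots,x_N$ and select a maximal $l_0$-separated subset of these points. The balls of radius $2l_0$ around the selected points have bounded overlap. They cover all nonisolated positions of $x_1$. Applying Eq. (A1) in each ball gives

$$T_1+\sum_{j\ne1}V_{1j}\ge\frac{\mu}{Cc_0}\,1\{x_1\text{ is not isolated}\}.\tag{A2}$$

This holds on the torus, and also for $x_1\in\mathbb R^D$ with periodically repeated scatterers.

At most $C(L/l_0)^D$ particles are isolated. Summing Eq. (A2) over the particles gives $H_N\ge2\mu[N-C(L/l_0)^D]$ for small $c_0$. Thus a maximizing $N$ exists and is at most $C(L/l_0)^D$.

**2. A weighted energy inequality.** Let $k\le4$ and $j=\min(k,3)$. Let $R$ be the Euclidean distance of $(x_1,\dots,x_j)$ from the diagonal. With a large constant $b_0$ and an exponent $s\ge0$, put

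$$R_b=(R^2+b_0^2b^2)^{1/2},\qquad w=R_b^{-s}\prod_{i\le k}(1+x_i^2/\xi^2)^{-1},\qquad \psi=w\Phi_k .$$

The vector $\gamma=\nabla\ln w$ satisfies

$$|\gamma|\le s/R_b+C/\xi,\qquad |\nabla\gamma|\le C(s/R_b^2+\mu).$$

Set $\delta=s/(b_0b)+1/\xi$. Since $t$ is regular and $w$ has polynomially bounded ratios, $\|w\,t(p_i)\,w^{-1}-t(p_i)\|\le C\delta$.

We pair Eq. (12) with $w^2\Phi_k$ on $\mathbb R^{Dk}$ and take the real part. The kinetic term of particle $i$ is

$$\mathrm{Re}\,\big\langle\nabla_i\psi+\gamma_i\psi,\ w\,t(p_i)\,w^{-1}(\nabla_i\psi-\gamma_i\psi)\big\rangle .$$

After replacing $wtw^{-1}$ by $t$, the mixed terms cancel. In the term $\langle\gamma_i\psi,t\gamma_i\psi\rangle$ we use $t\le1+Cp^2$.

Let $\mathcal E$ be the expectation in $\psi$ of the operator in Eq. (12) with $\mathcal K_k$ omitted. Since $\mathcal K_k\ge0$, we obtain

$$\mathcal E\le k\mu\|\psi\|^2+(1+C\delta)\|\gamma\psi\|^2+C\delta\|\nabla\psi\|^2+C\big\||\nabla\gamma|\psi\big\|^2 .\tag{A3}$$

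Note that $\|\nabla\psi\|^2\le K\mathcal E$.

**3. The scale $\xi$.** Take $s=0$ and write $M_k=\|\psi\|^2$, with $M_0=1$. Equation (A3) gives

$$\mathcal E\le C\mu M_k .\tag{A4}$$

By Eq. (A2), for small $c_0$ at least half of $M_k$ comes from configurations in which $x_1$ is isolated.

In any configuration, the sum of $(1+x^2/\xi^2)^{-2}$ over the isolated particles and their images is at most $C(\xi/l_0)^D$. Therefore $M_k\le C(\xi/l_0)^DM_{k-1}$, and $M_k\lesssim1$.

**4. Hardy inequalities.** Exclude the case $D=2$, $j=2$. We claim that for every $\nu<\nu_j$ and all sufficiently large $b_0$,

$$\nu^2\|\psi/R_b\|^2\le\mathcal E .\tag{A5}$$

It is enough to work in the first $j$ variables. For $D=2$ and $j=3$, the relative space is four-dimensional, and Hardy's inequality gives $\|g/R\|\le\|\nabla g\|$.

In 1D, let $\|g\|_\Sigma$ be the $L^2$ norm on the collision hyperplanes. Then

$$\|g/R_b\|\le\nu_j^{-1}\|\nabla g\|+C(b_0b)^{-1/2}\|g\|_\Sigma .\tag{A6}$$

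For $j=2$, subtract the value at $R=0$ and use Hardy's inequality on the two half-lines. For $j=3$, the hyperplanes cut each circle of the relative plane into six arcs of angle $\pi/3$. On each arc, subtract the linear interpolation of the endpoint values. The rest obeys the Dirichlet inequality with constant $1/3$. The endpoint terms are bounded using $R/R_b^2\le1/(2b_0b)$.

Now split $\psi=\psi_<+\psi_>$ according to whether $|(p_1,\dots,p_j)|$ is below or above a small constant $z$. Then

$$(1-Cz^2)\|\nabla\psi_<\|^2\le\mathcal E,\qquad \|\psi_>\|_{H^1}^2\le C_z\mathcal E .$$

In 1D, averaging over the support of $V$ gives $\|\psi\|_\Sigma^2\le C\mathcal E/\lambda$. The trace inequality for $\psi_>$ then gives $\|\psi_<\|_\Sigma^2\le C_z\mathcal E/\lambda$.

We apply the inequalities above to $\psi_<$ and use $R_b\ge b_0b$ for $\psi_>$. Since $\lambda b=2K$,

$$\|\psi/R_b\|\le\big[\nu_j^{-1}(1-Cz^2)^{-1/2}+C_zb_0^{-1/2}\big]\mathcal E^{1/2}.$$

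Choosing first $z$ and then $b_0$ proves Eq. (A5).

**5. Shorter scales.** Take $0<s<\nu<\nu_j$. For large $b_0$ and $\xi$, Eqs. (A3) and (A5) give

$$\mathcal E+\|\psi/R_b\|^2\le C\mu\|\psi\|^2 .$$

The part of the right-hand side with $R_b\le c\xi$ is absorbed on the left. The rest is at most $C\xi^{-2-2s}M_k$. Since $w|\nabla\Phi_k|\le|\nabla\psi|+|\gamma\psi|$, we get

$$\int w^2\Big[|\nabla\Phi_k|^2+\Big(\sum_{i<i'\le k}V_{ii'}+R_b^{-2}\Big)|\Phi_k|^2\Big]\lesssim\xi^{-2-2s}.\tag{A7}$$

For $D=2$ and $k=2$, Eq. (A4) gives the same bound with $s=0$ and without the term $R_b^{-2}$.

On the set $|x_1|\le\xi$, $|x_i-x_1|\le Cl_*$, we have $w^2\ge c\,l_*^{-2s}(1+l_*/\xi)^{-16}$. The center of the weight is arbitrary, and averaging it over the box supplies a factor $\xi^{-D}$. Taking $s$ arbitrarily close to $\nu_j$ proves Eq. (15) and the first bound in Eq. (14). The second bound follows from Eq. (A1).

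For the unit-square bound we use the planar inequality

$$\int_{\rm square}|g|^2\le C\ln l_*\int_{\rm disk}\big(|\nabla g|^2+l_*^{-2}|g|^2\big),$$

where the disk is concentric with the square and has radius $l_*$. It follows by the same dyadic comparison as Eq. (A1). We apply it in the variables $(x_2,x_3)$ and use Eq. (A7). All logarithms are absorbed by the factor $\xi^\epsilon$ and the spare powers of $1+l_*/\xi$ in Eq. (13). ∎
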